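# The efficiency bound for design-based causal inference in time-series experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time-series experiment, or switchback, repeatedly randomizes the treatment of a single unit. Design-based theory for these experiments has analyzed particular estimators and particular families of designs. We determine the best precision achievable by any adaptive design combined with any estimator, when outcomes are bounded and carryover lasts a known number $m$ of periods. The answer is a local asymptotic minimax bound that depends on the empirical law of the fixed potential outcomes. One exactly unbiased procedure attains it for all sequences of potential outcomes simultaneously, without stationarity or mixing, and yields uniformly valid confidence intervals. The maximum of the bound is the exact asymptotic minimax risk. For lagged effects with treatment probability one half, this risk is $4(m+1)/T$. For the global treatment effect, it lies between $4(m+1)/T$ and $5.56(m+1)/T$, and it approaches the lower value when effects vary slowly. The optimal regular switchback has risk $16m/T$.

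## 1 Introduction to efficiency in time-series experiments

Time-series experiments are used when only one unit is available, such as a patient in an N-of-1 trial or a market on an online platform. The outcomes of such a unit are usually nonstationary and hard to model. This makes the design-based approach of Bojinov and Shephard (2019) attractive: potential outcomes are fixed, and only the assignment is random. In this framework, Lin and Ding (2025) show that ordinary least squares (OLS) gives valid inference on lagged effects under independent assignments. They point to adaptive designs and to adjustment for lagged outcomes as next steps.

Both steps lead to the same question: how precise can a time-series experiment be? The experimenter can choose when to switch, react to the outcomes seen so far, and adjust each outcome by any function of its neighbors. Existing design-based optimality results fix most of these choices. Bojinov, Simchi-Levi and Zhao (2023) optimize the Horvitz–Thompson estimator over regular switchbacks, which flip independent coins at prespecified times. Hu (2026) keeps that estimator and uses renewal designs.

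We answer the question under finite carryover, with no restriction on the design or the estimator. Our results cover every fixed linear contrast of the potential outcomes, averaged over time.

1. We define a functional $V$ of the empirical law of the potential outcomes and show that no procedure has local minimax risk below $V/T$.
2. We construct one unbiased procedure whose variance is asymptotically at most $V/T$ on every sequence of potential outcomes. It is asymptotically normal and has a conservative variance estimator.
3. We deduce that the minimax risk over all procedures is asymptotic to $(\max V)/T$, and we evaluate or closely bound this constant for the two standard estimands.

To our knowledge, this is the first design-based efficiency bound over all adaptive designs and estimators under carryover. The attaining procedure is a theoretical construction. We also give a simple linear estimator of the global effect whose worst-case root mean squared error is asymptotically within 18% of the optimum.

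Section 2 defines the problem, the bound and the procedure. Section 3 states the results and compares them with earlier work. Section 4 treats multiple arms, covariates and panels, and Section 5 discusses limitations. The supplementary materials contain all proofs.

**Notation.** For a law $Q$ on a finite set, write $Q(g)$ for the mean of $g$ and $\|g\|_Q=Q(g^2)^{1/2}$. The variable $\zeta$ is standard normal. A *loss* is a continuous, even, nonnegative function that is nondecreasing on $[0,\infty)$. Constants $C$ depend only on $m$ and the estimand, and constants $C_L$ may also depend on a block length $L$.

## 2 Setup, estimand and estimator

### 2.1 Setup

Binary treatments $Z_{1-m},\dots,Z_T$ are assigned in order, and outcomes $Y_1,\dots,Y_T$ are recorded. Let $W_t=(Z_t,\dots,Z_{t-m})$ be the treatment window at time $t$. It takes values $w=(w_0,\dots,w_m)$ in $\mathcal W=\{0,1\}^{m+1}$. We maintain the following assumption throughout.

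**Assumption 2.1 (Finite carryover and bounded outcomes).** The integer $m\ge0$ is fixed and known. For each $t$ there is a nonrandom table $y_t\in\mathcal X=[-1,1]^{\mathcal W}$ such that $Y_t=y_t(W_t)$.

A *design* chooses each $Z_t$ as a measurable function of a random seed and the earlier treatments and outcomes. An *estimator* is a measurable function of the seed and all the data. A *procedure* is a design together with an estimator.

Let $\mathcal P$ be the set of shift-invariant laws on $\mathcal X^{\mathbb Z}$, with the topology of weak convergence. It is compact and metrizable. The *empirical law* $P_y\in\mathcal P$ of $y=(y_1,\dots,y_T)$ is the law of its periodic extension after a uniformly random shift. It records the time averages of all functions of consecutive tables.

We allow $y$ to change with $T$. By compactness, every sequence of such arrays has a subsequence along which $P_y$ converges. Thus conditions of the form $P_y\to P$ place no model on the outcomes.

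### 2.2 Causal estimand

Fix $c\in\mathbb R^{\mathcal W}$. The estimand is
$$
\tau=\frac1T\sum_{t=1}^T\tau_t,\qquad \tau_t=c^\top y_t=\sum_{w\in\mathcal W}c(w)y_t(w).
$$

**Example 2.1 (Lagged effect).** For $0\le k\le m$, take $c(w)=(2w_k-1)\prod_{j\ne k}p^{w_j}(1-p)^{1-w_j}$. Then $\tau$ is the lag-$k$ effect of Lin and Ding (2025) with constant treatment probability $p$. Here $p$ defines the estimand, and the design need not use it.

**Example 2.2 (Global effect).** Take $\tau_t=y_t(\mathbf 1)-y_t(\mathbf 0)$. Then $\tau$ compares permanent treatment with permanent control.

When treatments are independent fair coins,
$$
\tilde\tau_t=2^{m+1}c(W_t)Y_t \tag{2.1}
$$
is unbiased for $\tau_t$.

### 2.3 The efficiency bound

Fix a block length $L$. Let $\mathcal X_L$ be the finite set of $x\in\mathcal X^L$ whose entries are multiples of $1/L$, and put $S(x)=\sum_{t=1}^Lc^\top x_t$.

A *rule* $\pi$ is a deterministic, possibly adaptive design for horizon $L$ on $\mathcal X_L$, including its $m$ initial treatments. There are finitely many rules. Let $\mathcal G_\pi$ be the space of functions on $\mathcal X_L$ that depend only on the data observed under $\pi$. For a law $Q$ on $\mathcal X_L$, define
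$$
v_L(Q)=\inf\Big\{\Big(\sum_\pi\|g_\pi\|_Q\Big)^2:\ g_\pi\in\mathcal G_\pi,\ \sum_\pi g_\pi=S\text{ on }\mathcal X_L\Big\}-\|S\|_Q^2 . \tag{2.2}
$$

This convex program has a direct interpretation. A *block procedure* $a$ consists of a decomposition $S=\sum_\pi g_\pi$ as above and a probability vector $\mu$, with $g_\pi=0$ whenever $\mu_\pi=0$. It draws $\pi$ from $\mu$ and reports $g_\pi/\mu_\pi$. It is unbiased at every $x$, with variance
$$
r_a(x)=\sum_{\pi:\mu_\pi>0}g_\pi(x)^2/\mu_\pi-S(x)^2 .
$$
Optimizing $\mu$ by the Cauchy–Schwarz inequality gives
$$
v_L(Q)=\inf_aQ(r_a). \tag{2.3}
$$
Any unbiased procedure for horizon $L$ yields a block procedure with no larger variance: average its estimator over the seeds that induce the same rule.

To *round* a number is to replace it randomly by an adjacent multiple of $1/L$, preserving its mean. For $x\in\mathcal X^L$, let $\rho_x$ be the law obtained by rounding all entries independently. For $P\in\mathcal P$, let $P_L=\mathrm E_P\,\rho_{(x_1,\dots,x_L)}$. The map $P\mapsto P_L$ is affine and continuous. The *efficiency bound* is
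$$
V(P)=\lim_{L\to\infty}\frac{v_L(P_L)}{L}. \tag{2.4}
$$
Theorem 3.1 shows that the limit exists.

### 2.4 Design and estimator

The procedure learns which block procedure suits the sequence at hand. By Lemma A.1, there is a finite set $\mathcal A_L$ of block procedures such that
$$
\min_{a\in\mathcal A_L}Q(r_a)\le v_L(Q)+1\quad\text{for all }Q. \tag{2.5}
$$
For a path $z\in\{0,1\}^{L+m}$ and a vector $o$ of $L$ grid values, let $\phi_{z,o}(x)$ indicate that the block $x$ produces the outcomes $o$ along $z$. Collect these indicators in a vector $\phi(x)$. Every function in every $\mathcal G_\pi$ is linear in $\phi$. We can therefore fix vectors $\psi_a$ with $r_a+S^2=\psi_a^\top\phi$.

Put
$$
\ell=L+m,\quad N=\lfloor\sqrt{T/\ell}\rfloor,\quad n=N(N-1),\quad \epsilon=L^{-1/3},\quad \eta=N^{-7/4},
$$
and suppose $N\ge L\ge2$.

**Step 1 (Layout).** Split the periods $1,\dots,N^2\ell$ into $N$ epochs of length $N\ell$. In each epoch, skip an independent uniform number of periods in $\{0,\dots,\ell-1\}$, then place $N-1$ consecutive *cells* of length $\ell$. The last $L$ periods of a cell form its *core*. Outside the cells, assign treatments by fair coins.

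**Step 2 (Exploration).** For each cell $j=1,\dots,n$, draw an independent $I_j\sim\mathrm{Bernoulli}(\epsilon)$. If $I_j=1$, use fair coins throughout the cell, and let $\hat S_j$ be the sum of (2.1) over its core. Let $\hat\phi_j$ be $2^\ell/\epsilon$ times the unit vector indexed by the cell's treatment path and rounded core outcomes.

**Step 3 (Selection).** If $I_j=0$, set $\hat\phi_j=0$ and draw $a\in\mathcal A_L$ with probability
$$
p_j(a)\propto\exp\Big(-\eta\sum_{i<j}\psi_a^\top\hat\phi_i\Big).
$$
Run $a$ in the cell, rounding each outcome before passing it to $a$. Let $\hat S_j$ be the reported value.

**Step 4 (Estimation).** Let $\mathcal J(t)$ be the set of cells that meet $[t-m,t]$. Report
$$
\hat\tau^{(L)}=\frac1T\Big\{\sum_{j=1}^n\hat S_j+\sum_{\substack{1\le t\le T\\ t\text{ in no core}}}\tilde\tau_t\prod_{j\in\mathcal J(t)}\frac{I_j}{\epsilon}\Big\}. \tag{2.6}
$$

The second sum recovers the effects between cores, which keeps the estimator exactly unbiased. Finally, let $\hat\tau^*=\hat\tau^{(L_T)}$, where $L_T\to\infty$ is a slowly growing sequence specified in Section B.2. It depends only on $m$ and $c$.

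## 3 Theory

### 3.1 Efficiency and asymptotic normality

Although $V$ is defined through unbiased procedures on single blocks, it bounds the risk of every procedure.

**Theorem 3.1 (Lower bound).** The limit (2.4) exists for every $P\in\mathcal P$, and $V$ is bounded, concave and upper semicontinuous. For every neighborhood $\mathcal U$ of $P$ and every loss $f$,
$$
\liminf_{T\to\infty}\ \inf_{\text{procedures}}\ \sup_{y:\,P_y\in\mathcal U}\mathrm E f\big(\sqrt T(\hat\tau-\tau)\big)\ \ge\ \mathrm Ef\big(V(P)^{1/2}\zeta\big).
$$

One procedure attains this bound at all $P$ simultaneously.

**Theorem 3.2 (Attainment).** The estimator $\hat\tau^*$ is unbiased for every $T$ and $y$. If $P_y\to P$, then
$$
\limsup_{T\to\infty}T\operatorname{Var}(\hat\tau^*)\le V(P).
$$
Along every sequence with $\liminf T\operatorname{Var}(\hat\tau^*)>0$, the ratio $(\hat\tau^*-\tau)/\operatorname{Var}(\hat\tau^*)^{1/2}$ converges in law to $N(0,1)$.

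**Remark 3.1.** Suppose a competing procedure satisfies $T\,\mathrm E(\hat\tau-\tau)^2\to r$ along every sequence with $P_y\to P$. Theorem 3.1, applied with shrinking neighborhoods, gives $r\ge V(P)$. Hence $\hat\tau^*$ is asymptotically at least as precise as the competitor on each such sequence.

The next result connects design-based and model-based inference. Consider an oracle who knows that the tables are drawn from $P$ and chooses both design and estimator accordingly. Its asymptotic risk is
$$
B(P)=\limsup_{T\to\infty}\ \inf_{\text{procedures}}T\,\mathrm E_P(\hat\tau-\tau)^2 .
$$

**Proposition 3.1.** For every $P$, we have $V(P)=\inf_{\mathcal U}\sup_{P'\in\mathcal U}B(P')$, where $\mathcal U$ ranges over the neighborhoods of $P$.

Thus an unbiased procedure that uses no model matches an oracle that knows the model, up to an arbitrarily small perturbation of that model.

The bound has a closed form when $P$ has no serial dependence. Let $\mathcal M$ be the set of laws $\mu$ on $\mathcal W$ under which $(w_0,\dots,w_{m-1})$ and $(w_1,\dots,w_m)$ have the same distribution.

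**Proposition 3.2.** Suppose the tables are independent under $P$. Let $\sigma_w^2$ be the variance of entry $w$, and let $\sigma_\tau^2$ be the variance of $\tau_t$. With $0/0=0$,
$$
V(P)=\min_{\mu\in\mathcal M}\sum_w\frac{c(w)^2\sigma_w^2}{\mu(w)}-\sigma_\tau^2 .
$$

This is the allocation problem of Neyman (1934), with a constraint expressing that consecutive windows overlap. For the global effect it gives $(\sigma_{\mathbf 1}+\sigma_{\mathbf 0})^2-\sigma_\tau^2$, whatever the value of $m$.

### 3.2 Variance estimation

Write $P'\sim P$ if the observed outcomes have the same law under $P'$ and $P$ along every fixed treatment path. No design can distinguish two such laws. The sharp identified upper bound on $V(P)$ is therefore
$$
\bar V(P)=\sup_{P'\sim P}V(P').
$$
With $L=L_T$ and $\bar\phi=n^{-1}\sum_j\hat\phi_j$, define
$$
\hat V=\Big[\frac1T\sum_{j=1}^n\hat S_j^2-\frac nT\min_Q\big\{Q(S^2)+L^3\|Q(\phi)-\bar\phi\|_1\big\}\Big]_++L^{-1/6}. \tag{3.1}
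$$
The minimum is a linear program over laws on $\mathcal X_L$.

**Theorem 3.3 (Inference).** For every $\alpha\in(0,1)$, with $z_{1-\alpha/2}$ the standard normal quantile,
$$
\liminf_{T\to\infty}\ \inf_{y\in\mathcal X^T}\mathrm P\Big(|\hat\tau^*-\tau|\le z_{1-\alpha/2}\sqrt{\hat V/T}\Big)\ge1-\alpha .
$$
If $P_y\to P$, then $\hat V\le\bar V(P)+o_{\mathrm P}(1)$. If $\tau_t$ equals a nonrandom constant $P$-almost surely, then $\bar V(P)=V(P)$.

### 3.3 Minimax risk

Define the normalized minimax risk
$$
R_T=\inf_{\text{procedures}}\ \sup_{y\in\mathcal X^T}T\,\mathrm E(\hat\tau-\tau)^2 .
$$
Let $R_T(\delta)$ be the same quantity with $y$ restricted by $\sum_{t<T}|\tau_{t+1}-\tau_t|\le\delta T$. This restriction leaves the baseline outcomes arbitrary. For $h\in\mathbb Z$, put
$$
\beta_h=\frac2\pi\int_0^\pi\frac{\sin x}{x}\cos(hx)\,dx,\qquad \gamma=\beta_0=1.178979\ldots
$$

**Theorem 3.4 (Minimax risk).**

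(i) For every estimand, $R_T\to\kappa:=\max_{P\in\mathcal P}V(P)$, and $\hat\tau^*$ attains this limit. With $\kappa_L=\max_Qv_L(Q)/L$, we have $\kappa_L\le\kappa\le\kappa_L+CL^{-1/6}$ for all $L\ge2$.

(ii) For each lagged effect with $p=1/2$, $\kappa=4(m+1)$. Fair coins with the average of (2.1) attain this value.

(iii) For the global effect, $4(m+1)\le\kappa\le4\gamma^2(m+1)<5.56(m+1)$.

(iv) For the global effect, both $\liminf_TR_T(\delta)$ and $\limsup_TR_T(\delta)$ tend to $4(m+1)$ as $\delta\downarrow0$.

The upper bound in (iii) comes from an explicit nonadaptive procedure. Put $d=m+1$. Draw $U$ uniformly from $\{0,\dots,m\}$, set $t_j=U+jd$, and draw independent fair signs $\xi_j$ for $j\in\mathbb Z$. Assign $Z_t=(1+\xi_j)/2$ for $t_j-m\le t\le t_j$. Set $Y_t=0$ outside $\{1,\dots,T\}$, and define
$$
\hat\tau^{\rm lin}=\frac2T\sum_j\xi_j\Big\{\sum_{|t-t_j|\le m}Y_t-\sum_{h\ne0}b_hY_{t_{j+h}}\Big\},\qquad b_h=d\beta_h-\tfrac12\mathbb 1\{|h|=1\}. \tag{3.2}
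$$
The first inner sum gives the Horvitz–Thompson estimator. The second adjusts it by leading and lagged outcomes, with fixed coefficients. The series converges almost surely and in $L^2$ because $\sum_hb_h^2<\infty$.

**Proposition 3.3.** For every $T$, $m$ and $y$, the estimator (3.2) is unbiased for the global effect, and
$$
T\operatorname{Var}(\hat\tau^{\rm lin})\le4\gamma^2(m+1)\cdot\frac1{2T}\sum_{t=1}^T\{y_t(\mathbf 1)^2+y_t(\mathbf 0)^2\}.
$$

### 3.4 Comparisons with the existing results

**OLS.** Take $p=1/2$ and at most $m$ lags in the regression of Lin and Ding (2025). Their asymptotic variance is $T^{-1}\operatorname{Var}\{\sum_t2(2Z_{t-k}-1)U_t\}$, where $U_t$ is the population least squares residual. The summands are $m$-dependent, and $\sum_t\mathrm EU_t^2\le\sum_t\mathrm EY_t^2\le T$. By (A.1) below, this variance is at most $4(m+1)$. Theorem 3.4(ii) thus shows that no adaptive design or adjustment improves on their method in the worst case. Theorems 3.1 and 3.2 determine how much can be gained at a given empirical law.

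**Switchback design.** For $m\ge1$, the optimal regular switchback of Bojinov, Simchi-Levi and Zhao (2023) has worst-case mean squared error asymptotic to $16m/T$. Working in continuous time, Hu (2026) certifies a reduction of at least 32%. For large $m$, Proposition 3.3 gives a reduction of 65%, and Theorem 3.4 rules out any reduction above 75%. Other work chooses designs using historical data (Xiong, Chin and Taylor, 2024), or optimizes them for a stationary Markov chain with observed states (Glynn, Johari and Rasouli, 2020).

**Unrestricted procedures.** Armstrong (2022) and Li and Simchi-Levi (2026) give efficiency bounds over adaptive designs for independent, identically distributed units. Without interference, Hull (2026) and Sudijono, Dobriban and Tchetgen Tchetgen (2026) characterize the design-based minimax risk, and Dai, Gradu and Harshaw (2023) adaptively approach the Neyman variance. Kandiros, Harshaw and Sävje (2026) bound global minimax rates for network experiments. Our bound allows carryover and arbitrary serial patterns, is specific to the empirical law, and is exact to first order.

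**Sources of the methods.** The duality for (2.2) is a version of the theorem of Elfving (1952). Averaging the variance of a design-unbiased estimator over a model, as in (2.3), is classical in survey sampling (Godambe and Joshi, 1965). The lower bound follows the local asymptotic minimax method (van der Vaart, 1998). Competing with all block procedures on an individual sequence is the viewpoint of Ziv and Lempel (1978), and Step 3 uses label-efficient exponential weights (Cesa-Bianchi and Lugosi, 2006). The bound $\bar V$ follows the idea of Aronow, Green and Lee (2014).

## 4 Extension to multiple arms, covariates and panels

Theorems 3.1–3.3 and 3.4(i) also hold for treatments in any finite set $\mathcal Z$ and outcomes in $[-1,1]^q$, with $q$ fixed. In the definitions and proofs, replace fair coins by uniform draws, the weights $2^{m+1}$ and $2^\ell$ by $|\mathcal Z|^{m+1}$ and $|\mathcal Z|^\ell$, and $c(w)Y_t$ by $c(w)^\top Y_t$. This covers a fixed number of units with arbitrary interference among them.

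A bounded covariate is an outcome coordinate that does not depend on $w$. To include it, restrict $\mathcal X$ accordingly and round that coordinate once per period. The proofs are unchanged, because $\mathcal X_L$ remains finite and the rounded observations can still be generated from the observed data.

## 5 Discussion

Under finite carryover, the functional $V$ describes the first-order limit of design and analysis in a time-series experiment. Three limitations remain.

First, $\hat\tau^*$ is a benchmark. Its construction is expensive in $L$, and $L_T$ grows very slowly. The estimator (3.2), in contrast, is simple and has a finite-sample guarantee.

Second, $m$ is fixed and known. We do not cover carryover that decays without vanishing, as studied by Hu and Wager (2022) and Lin and Ding (2025).

Third, Theorem 3.4(i) determines the minimax constant for the global effect as a limit of finite-dimensional programs. We have not found a closed form when effects vary arbitrarily. In particular, we do not know whether the constant equals $4(m+1)$ for $m\ge1$.

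## References

Armstrong, T. B. (2022). Asymptotic efficiency bounds for a class of experimental designs. arXiv:2205.02726.

Aronow, P. M., Green, D. P. and Lee, D. K. K. (2014). Sharp bounds on the variance in randomized experiments. *Annals of Statistics* 42, 850–871.

Bojinov, I. and Shephard, N. (2019). Time series experiments and causal estimands: exact randomization tests and trading. *Journal of the American Statistical Association* 114, 1665–1682.

Bojinov, I., Simchi-Levi, D. and Zhao, J. (2023). Design and analysis of switchback experiments. *Management Science* 69, 3759–3777.

Cesa-Bianchi, N. and Lugosi, G. (2006). *Prediction, Learning, and Games*. Cambridge University Press.

Dai, J., Gradu, P. and Harshaw, C. (2023). Clip-OGD: an experimental design for adaptive Neyman allocation in sequential experiments. *NeurIPS*.

Elfving, G. (1952). Optimum allocation in linear regression theory. *Annals of Mathematical Statistics* 23, 255–262.

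Glynn, P., Johari, R. and Rasouli, M. (2020). Adaptive experimental design with temporal interference: a maximum likelihood approach. *NeurIPS*.

Godambe, V. P. and Joshi, V. M. (1965). Admissibility and Bayes estimation in sampling finite populations, I. *Annals of Mathematical Statistics* 36, 1707–1722.

Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press.

Hu, Y. (2026). Spectral design of random-duration switchbacks. arXiv:2609.13698.

Hu, Y. and Wager, S. (2022). Switchback experiments under geometric mixing. arXiv:2209.00197.

Hull, P. (2026). Robust experimental design and estimation with bounded potential outcomes. arXiv:2608.09812.

Kandiros, V., Harshaw, C. and Sävje, F. (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.

Li, J. and Simchi-Levi, D. (2026). Semiparametric efficiency in sequential experiments: characterization and design via average propensity. arXiv:2606.31190.

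Lin, Z. and Ding, P. (2025). Unifying regression-based and design-based causal inference in time-series experiments. arXiv:2510.22864.

Neyman, J. (1934). On the two different aspects of the representative method. *Journal of the Royal Statistical Society* 97, 558–625.

Sudijono, T., Dobriban, E. and Tchetgen Tchetgen, E. (2026). Sharp minimax theory for randomized experiments. arXiv:2608.13822.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Xiong, R., Chin, A. and Taylor, S. J. (2024). Data-driven switchback experiments: theoretical tradeoffs and empirical Bayes designs. arXiv:2406.06768.

Ziv, J. and Lempel, A. (1978). Compression of individual sequences via variable-rate coding. *IEEE Transactions on Information Theory* 24, 530–536.

---

# Supplementary materials

Appendix A states and proves three lemmas. Appendix B proves the results of Section 3.

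**Additional notation.** For a law $Q$ on blocks of length $L$, let $\bar Q\in\mathcal P$ be the law obtained by concatenating independent $Q$-blocks and shifting uniformly. If $P^{(i)}\to P$, $L_i\to\infty$ and $Q_i=P^{(i)}_{L_i}$, then $\bar Q_i\to P$. Indeed, a fixed window lies inside one block with probability tending to one, and rounding moves each entry by at most $1/L_i$.

**Standard facts.** Splitting $m$-dependent variables $X_t$ into residue classes modulo $m+1$ gives
$$
\operatorname{Var}\Big(\sum_tX_t\Big)\le(m+1)\sum_t\operatorname{Var}(X_t). \tag{A.1}
$$
If $l_j(a)\in[0,b]$ for $a$ in a finite set $\mathcal A$, and $q_j(a)\propto\exp\{-\eta\sum_{i<j}l_i(a)\}$, then
$$
\sum_{j=1}^n\sum_aq_j(a)l_j(a)\le\min_a\sum_{j=1}^nl_j(a)+\frac{\log|\mathcal A|}{\eta}+\frac{\eta nb^2}{8} \tag{A.2}
$$
(Cesa-Bianchi and Lugosi, 2006, Theorem 2.2).

We also use the martingale central limit theorem (Hall and Heyde, 1980, Chapter 3). A mean-zero martingale array converges in law to $N(0,\sigma^2)$ if its increments are bounded by a sequence tending to zero and its predictable variation converges in probability to the constant $\sigma^2$.

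## A Lemmas for the main results

**Lemma A.1.** (i) The function $v_L$ is concave and continuous, and $0\le v_L\le CL$. A finite set $\mathcal A_L$ satisfying (2.5) exists.

(ii) Let $Q$ have full support, put $S_0=S-Q(S)$, and let $\Pi_\pi$ be the orthogonal projection onto $\mathcal G_\pi$ in $L^2(Q)$. There is a function $g$ with $Q(g)=0$ such that, for every rule $\pi$,
$$
2Q(gS_0)-\|S_0\|_Q^2-\|\Pi_\pi g\|_Q^2\ge v_L(Q).
$$

**Lemma A.2.** For every $L$, every law $Q$ on $\mathcal X_L$, every open $\mathcal U\ni\bar Q$ and every loss $f$,
$$
\liminf_{T\to\infty}\ \inf_{\text{procedures}}\ \sup_{y:\,P_y\in\mathcal U}\mathrm Ef\big(\sqrt T(\hat\tau-\tau)\big)\ge\mathrm Ef\big(\sqrt{v_L(Q)/L}\;\zeta\big).
$$

**Lemma A.3.** Let $N\ge L\ge2$, let $y$ be arbitrary, and put $Q_y=(P_y)_L$. Then $\sqrt T(\hat\tau^{(L)}-\tau)=M+M'$, where $\mathrm EM'=0$ and $\mathrm EM'^2\le CL^{-1/3}$. The term $M$ is a sum of martingale differences bounded by $C_LT^{-1/2}$. Its variance $s^2$ and predictable variation $\Lambda$ satisfy
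$$
s^2\le\frac{v_L(Q_y)}L+CL^{-1/3}+C_LN^{-1/4},\qquad \mathrm E|\Lambda-s^2|\le C_LN^{-1/4}.
$$

### A.1 Proof of Lemma A.1

(i) By (2.3), $v_L$ is an infimum of nonnegative linear functions. It is therefore nonnegative, concave and upper semicontinuous. Fair coins with (2.1) and (A.1) give $v_L\le CL$.

If $Q_i\to Q$ and $\delta>0$, then eventually $Q_i\ge(1-\delta)Q$ coordinatewise, so $v_L(Q_i)\ge(1-\delta)v_L(Q)$. Hence $v_L$ is continuous. The sets $\{Q:Q(r_a)<v_L(Q)+1\}$ are then open and cover the compact simplex. A finite subcover gives $\mathcal A_L$.

(ii) Subtracting a constant from an estimator does not change its variance. By (2.3), we may thus replace $S$ by $S_0$ in (2.2).

On the space $\sum_\pi\mathcal G_\pi$, define the norm $\|u\|_*=\inf\{\sum_\pi\|g_\pi\|_Q:\sum_\pi g_\pi=u\}$. Then $v_L(Q)=\|S_0\|_*^2-\|S_0\|_Q^2$. By the Hahn–Banach theorem, there is $g_0$ with $Q(g_0S_0)=\|S_0\|_*$ and $|Q(g_0u)|\le\|u\|_*$ for all $u$ in this space. Taking $u=\Pi_\pi g_0$ gives $\|\Pi_\pi g_0\|_Q\le1$.

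Put $g=\|S_0\|_*\{g_0-Q(g_0)\}$. Since $\mathcal G_\pi$ contains the constants, $\|\Pi_\pi g\|_Q\le\|S_0\|_*$. Also $Q(gS_0)=\|S_0\|_*^2$. The claim follows. ∎

### A.2 Proof of Lemma A.2

**Reductions.** Mixing $Q$ with a small multiple of the uniform law keeps $\bar Q$ in $\mathcal U$. By continuity of $v_L$, we may assume that $Q$ has full support.

By truncation and smoothing, every loss is a pointwise limit of smaller losses that are bounded and have three bounded derivatives. By Fatou's lemma, we may assume that $f$ is of this kind. All error terms below are uniform over procedures.

**The prior.** In this proof, $n=\lfloor T/L\rfloor$. Take $g$ from Lemma A.1(ii) and put $h=g-S_0$, so that $Q(h)=0$. Fix $A>0$, and draw $\theta$ from $N(0,A^2)$ conditioned on $|\theta|\le n^{1/10}$. Given $\theta$, draw independent blocks $X_1,\dots,X_n$ from
$$
Q_\theta=(1+\theta h/\sqrt n)\,Q,
$$
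which is a law for large $n$. Let $y$ be their concatenation, padded with zero tables.

For each fixed $k$, the empirical law of $k$ consecutive blocks converges in probability to $Q^{\otimes k}$. Hence $P_y\to\bar Q$ in probability. Since $f$ is bounded, the supremum in the lemma is at least the Bayes risk minus $o(1)$. Conditioning on the seed, it suffices to bound the Bayes risk of deterministic procedures.

**The data.** Given the data before block $j$, the design acts on that block as a rule $\pi_j$. The initial treatments of this rule are the $m$ treatments preceding the block. Let $D_j\subset\mathcal X_L$ be the set of blocks that produce the observed data under $\pi_j$. The event that a given data set occurs is exactly $\bigcap_j\{X_j\in D_j\}$.

Write $\mathrm E_j$, $\operatorname{Var}_j$ and $\operatorname{Cov}_j$ for moments under $Q(\cdot\mid D_j)$, and put
$$
\Delta=\frac1{\sqrt n}\sum_j\mathrm E_jh,\qquad J=\frac1n\sum_j(\mathrm E_jh)^2,
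$$
$$
\Sigma=\frac1n\sum_j\operatorname{Var}_jS_0,\qquad \Gamma=\frac1n\sum_j\operatorname{Cov}_j(S_0,h).
$$
Given $\theta$ and the earlier blocks, $\mathrm E_jh=(\Pi_{\pi_j}h)(X_j)$ is bounded and has mean $\theta\|\Pi_{\pi_j}h\|_Q^2/\sqrt n$. Thus $\Delta=O_{\mathrm P}(1)$.

Given the earlier blocks, the $j$th summand of $n(\Sigma+2\Gamma-J)$ is a bounded function of $X_j$. Its $Q$-mean is
$$
\|S_0\|_Q^2+2Q(S_0h)-\|\Pi_{\pi_j}(S_0+h)\|_Q^2=2Q(gS_0)-\|S_0\|_Q^2-\|\Pi_{\pi_j}g\|_Q^2\ge v_L(Q).
$$
Its $Q_\theta$-mean differs from this by $O(n^{-2/5})$. The law of large numbers for bounded martingale differences gives
$$
\Sigma+2\Gamma-J\ge v_L(Q)-o_{\mathrm P}(1). \tag{A.3}
$$

**The posterior of $\theta$.** Uniformly over $|\theta|\le n^{1/10}$, the likelihood is proportional to
$$
\prod_j(1+\theta\,\mathrm E_jh/\sqrt n)=\exp\{\theta\Delta-\theta^2J/2+O(n^{-1/5})\}.
$$
Put $J_A=J+A^{-2}$. The law $N(\Delta/J_A,1/J_A)$ has mean $O_{\mathrm P}(1)$ and variance at most $A^2$, so it puts mass $o_{\mathrm P}(1)$ outside the support of the prior. The posterior of $\theta$ is therefore within $o_{\mathrm P}(1)$ of this normal law in total variation.

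**The posterior of the estimand.** Let $\Omega=n^{-1/2}\sum_jS_0(X_j)$. Given $\theta$ and the data, the blocks are independent with laws $Q_\theta(\cdot\mid D_j)$. The conditional mean and variance of $\Omega$ are
$$
n^{-1/2}\sum_j\mathrm E_jS_0+\theta\Gamma+O(n^{-3/10})\qquad\text{and}\qquad\Sigma+O(n^{-2/5}).
$$

The error $\sqrt T(\hat\tau-\tau)$ equals a function of the data minus $\sqrt{n/T}\,\Omega$. Replace the summands of $\Omega$, one at a time, by normal variables with the same conditional means and variances. By Taylor's theorem, this changes the conditional expected loss by $O(n^{-1/2})$. Integrating over $\theta$, the posterior expected loss is
$$
\mathrm E_\zeta f\big(b+\sqrt{n/T}\,\sigma\zeta\big)+o_{\mathrm P}(1),\qquad\sigma^2=\Sigma+\Gamma^2/J_A,
$$
where $b$ is a function of the data.

**Final step.** The last expectation is smallest at $b=0$, by Anderson's lemma, and is then nondecreasing in $\sigma$. Since $\Gamma^2/J_A\ge2\Gamma-J_A$, inequality (A.3) gives
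$$
\sigma^2\ge v_L(Q)-A^{-2}-o_{\mathrm P}(1).
$$
Take expectations, let $T\to\infty$ using $n/T\to1/L$, and then let $A\to\infty$. ∎

### A.3 Proof of Lemma A.3

Generate the fair coins and the rounding variables for all periods in advance. Let $x^j\in\mathcal X^L$ be the tables in the core of cell $j$. Put $S_j=S(x^j)$ and $\rho_j=\rho_{x^j}$. Independent rounding gives
$$
\rho_j(S)=S_j,\qquad\operatorname{Var}_{\rho_j}S\le C/L. \tag{A.4}
$$
Define $M=T^{-1/2}\sum_j(\hat S_j-S_j)$, and let $M'$ be the rest of the error.

**Periods outside the cores.** Condition on the layout. The term for such a period $t$ in (2.6) depends only on the coins in $[t-m,t]$ and on $I_j$ for $j\in\mathcal J(t)$. It has mean $\tau_t$. Since $|\mathcal J(t)|\le2$, its second moment is at most $C\epsilon^{-2}$.

At most $2m$ of these periods have a window that meets a given cell. Each term is therefore independent of all but $6m+1$ of the terms. There are $T-nL\le T(m/\ell+3/N)$ terms. Hence $\mathrm EM'=0$ and
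$$
\mathrm EM'^2\le C\epsilon^{-2}(1/L+1/N)\le CL^{-1/3}.
$$

**The martingale.** The outcomes in a core depend only on the treatments in its cell. Running $a$ on the rounded outcomes is equivalent to running it on a block drawn from $\rho_j$. Given the layout and the earlier cells, $\hat S_j$ thus has mean $S_j$, and $|\hat S_j|\le C_L$. The predictable variation is
$$
\Lambda=\frac1T\sum_j\Big[(1-\epsilon)\Big\{\sum_ap_j(a)\rho_j(r_a)+\operatorname{Var}_{\rho_j}S\Big\}+\epsilon\nu_j\Big],
$$
where $\nu_j\le CL$ is the variance of $\hat S_j$ under fair coins. In particular, $s^2=\mathrm E\Lambda$.

**Concentration.** Define $\Lambda^*$ by replacing $p_j$ in $\Lambda$ with
$$
p_j^*(a)\propto\exp\Big\{-\eta\sum_{i<j}\rho_i(r_a)\Big\}.
$$
Given the layout, the $\hat\phi_i$ are independent, are bounded by $C_L$, and have means $\rho_i(\phi)$. So $\psi_a^\top\hat\phi_i$ has mean $\rho_i(r_a)+\rho_i(S^2)$. The second term does not depend on $a$ and cancels when the weights are normalized.

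Normalized exponential weights are Lipschitz in their exponents. It follows that
$$
\mathrm E|\Lambda-\Lambda^*|\le C_L\eta\sqrt n\le C_LN^{-3/4}.
$$

The variable $\Lambda^*$ depends only on the $N$ independent offsets of Step 1. Changing one offset changes $N-1$ cores and moves each $p_j^*$ by at most $C_L\eta N$. It therefore changes $\Lambda^*$ by at most $C_L(1/N+\eta N)\le C_LN^{-3/4}$. The Efron–Stein inequality gives $\operatorname{Var}\Lambda^*\le C_LN^{-1/2}$. Hence $\mathrm E|\Lambda-s^2|\le C_LN^{-1/4}$.

**The variance.** By (A.2) and (A.4), for every fixed $a\in\mathcal A_L$,
$$
\Lambda^*\le\frac1T\sum_j\rho_j(r_a)+CL^{-1/3}+C_LN^{-1/4}.
$$
Each period starts a core with probability at most $1/\ell$, and $r_a\ge0$. Therefore $\mathrm E\sum_j\rho_j(r_a)\le TQ_y(r_a)/\ell$. Choosing $a$ by (2.5) with $Q=Q_y$ gives the bound on $s^2$. ∎

## B Proofs

### B.1 Proof of Theorem 3.1

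For $K\ge2$, put
$$
F_K(P)=\{v_K(P_K)/K\}^{1/2}+CK^{-1/6}.
$$
This function is continuous on $\mathcal P$. If $C$ is large enough, Lemma A.3 with block length $K$ gives
$$
\{T\,\mathrm E(\hat\tau^{(K)}-\tau)^2\}^{1/2}\le F_K(P_y)+o(1),
$$
uniformly in $y$. Apply Lemma A.2 to this procedure, with squared loss and $\mathcal U=\{F_K<F_K(\bar Q)+\delta\}$. Letting $\delta\downarrow0$ yields
$$
\{v_L(Q)/L\}^{1/2}\le F_K(\bar Q)\quad\text{for all }L,\ Q\text{ and }K\ge2. \tag{B.1}
$$

Let $Q_i$ be laws on $\mathcal X_{L_i}$ with $\bar Q_i\to P$. In (B.1), let $i\to\infty$ and then $K\to\infty$ to obtain
$$
\limsup_i\frac{v_{L_i}(Q_i)}{L_i}\le\liminf_K\frac{v_K(P_K)}K. \tag{B.2}
$$
The choice $L_i=i$ and $Q_i=P_i$ shows that the limit (2.4) exists. The right side of (B.2) is thus $V(P)$. A constant sequence in (B.2) gives
$$
v_L(Q)/L\le V(\bar Q). \tag{B.3}
$$

Taking $Q=P_L$ and $L\to\infty$ in (B.1) gives $V(P)^{1/2}\le F_K(P)$. Since also $F_K(P)\to V(P)^{1/2}$,
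$$
V^{1/2}=\inf_{K\ge2}F_K. \tag{B.4}
$$
So $V$ is upper semicontinuous. It is bounded and concave by Lemma A.1.

Finally, $\overline{P_L}$ lies in the interior of $\mathcal U$ for all large $L$. Apply Lemma A.2 with $Q=P_L$ and let $L\to\infty$, using Fatou's lemma. ∎

### B.2 Proof of Theorem 3.2

Let $C_L\ge1$ dominate the constants so denoted in Lemma A.3 and Section B.3. Let $L_T$ be the largest $L\ge2$ such that $N=\lfloor\sqrt{T/(L+m)}\rfloor$ satisfies
$$
N\ge L,\qquad C_LN^{-1/4}\le1/L. \tag{B.5}
$$
Every fixed $L$ qualifies for large $T$, so $L_T\to\infty$. For the finitely many $T$ at which no $L$ qualifies, use fair coins and the average of (2.1).

Lemma A.3 gives unbiasedness and $T\operatorname{Var}(\hat\tau^*)=s^2+o(1)$, with $s^2\le v_{L_T}(Q_y)/L_T+o(1)$. If $P_y\to P$, then $\bar Q_y\to P$, and (B.2) gives the variance bound.

By (B.5), the increments of $M$ tend to zero uniformly, $\Lambda-s^2=o_{\mathrm P}(1)$, and $M'=o_{\mathrm P}(1)$. If $\liminf s^2>0$, the martingale central limit theorem applies to $M/s$. ∎

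### B.3 Proof of Theorem 3.3

**Expansion.** Write $L=L_T$. The mean of $n^{-1}\sum_j\rho_j$ averages over $n\ell$ of the $T$ windows that define $Q_y$, and $1-n\ell/T\le3/N$. The offsets of the epochs are independent, and the $\hat\phi_j$ are independent given the layout. Hence
$$
\mathrm E\Big\|\frac1n\sum_j\rho_j-Q_y\Big\|_1+\mathrm E\|\bar\phi-Q_y(\phi)\|_1\le C_LN^{-1/2}.
$$
Also, $T^{-1}\sum_j(\hat S_j^2-S_j^2)-\Lambda$ is a sum of martingale differences with $L^2$ norm at most $C_Ln^{-1/2}$.

Combine these bounds with (A.4) and (B.5). Uniformly in $y$, the expression inside the square brackets in (3.1) equals $s^2+D+O_{\mathrm P}(1/L)$, where
$$
D=\frac nT\Big[Q_y(S^2)-\min_Q\big\{Q(S^2)+L^3\|Q(\phi)-Q_y(\phi)\|_1\big\}\Big].
$$
Taking $Q=Q_y$ shows that $D\ge0$.

**Coverage.** Take any sequence of arrays $y$, and put $\tilde s^2=s^2+L^{-1/6}/2$. Then $\hat V\ge\tilde s^2$ with probability tending to one, and $M'/\tilde s=o_{\mathrm P}(1)$.

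The increments of $M/\tilde s$ tend to zero, and its predictable variation is $s^2/\tilde s^2+o_{\mathrm P}(1)$. Every subsequence therefore has a further subsequence along which $M/\tilde s$ converges to a centered normal law with variance at most one. This proves uniform coverage.

**Equivalent laws.** Write $S^2=S_{\rm near}+S_{\rm far}$, where $S_{\rm near}$ collects the products $\tau_t\tau_{t'}$ with $|t-t'|\le m$. If $|t-t'|>m$, any entry of $x_t$ and any entry of $x_{t'}$ can be observed along a single path. Thus
$$
|Q(S_{\rm far})-Q'(S_{\rm far})|\le\|c\|_1^2L^2\,\|Q(\phi)-Q'(\phi)\|_1. \tag{B.6}
$$
The function $H(P)=\sum_{|k|\le m}\mathrm E_P(\tau_0\tau_k)$ is continuous, and $Q(S_{\rm near})/L=H(\bar Q)+O(1/L)$.

By (2.2), $v_L(Q)+Q(S^2)$ depends on $Q$ only through $Q(\phi)$. If $P'\sim P$, then $P'_L(\phi)=P_L(\phi)$ for every $L$, and so
$$
V(P')=V(P)+H(P)-H(P'). \tag{B.7}
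$$

Suppose $\tau_t$ is a nonrandom constant under $P$. Since $S$ is linear in $\phi$,
$$
P'_L(S^2)\ge P'_L(S)^2=P_L(S)^2\ge P_L(S^2)-C/L.
$$
Then $V(P')\le V(P)$, which proves the last assertion of the theorem.

**The upper bound.** Let $P_y\to P$, and let $Q'$ attain the minimum in $D$. Comparison with $Q_y$ gives $\|Q'(\phi)-Q_y(\phi)\|_1\le C/L$. For $L\ge\|c\|_1^2$, inequality (B.6) gives
$$
D\le\frac nT\{Q_y(S_{\rm near})-Q'(S_{\rm near})\}=H(\bar Q_y)-H(\bar Q')+o(1).
$$

Every subsequence has a further subsequence along which $\bar Q'$ converges to some $P'$. Along any fixed finite treatment path, the outcome laws under $\bar Q'$ and $\bar Q_y$ differ by $O(1/L)$ in total variation. Hence $P'\sim P$. By Theorem 3.2 and (B.7), $\limsup(s^2+D)\le V(P')\le\bar V(P)$ along this subsequence. ∎

### B.4 Proof of Theorem 3.4

**Part (i).** The maximum exists because $V$ is upper semicontinuous on a compact set. Theorem 3.1 gives $\liminf R_T\ge\kappa$. For the converse, choose arrays $y$ at which the risk of $\hat\tau^*$ is nearly maximal. Theorem 3.2 applies along every subsequence on which $P_y$ converges. The bounds involving $\kappa_L$ follow from (B.3), (B.4) and $\kappa_L\le C$.

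**Lower bounds in (ii) and (iii).** Take $L=m+1$. The treatment in period 1 belongs to every window of the block: at time $t$ it is the coordinate $w_{t-1}$. For $u,u'\in\{-1,1\}$, define a block $x^{u,u'}$ by
$$
x_t^{u,u'}(w)=\begin{cases}uw_{t-1}+u'(1-w_{t-1})&\text{for the global effect},\\(2w_k-1)\{uw_{t-1}-u'(1-w_{t-1})\}&\text{for the lag-}k\text{ effect}.\end{cases}
$$
In both cases, $S(x^{u,u'})=L(u-u')$.

A rule fixes $Z_1$ before seeing any outcome. On these four blocks, its data depend only on $u$ if $Z_1=1$, and only on $u'$ if $Z_1=0$. Group the terms of any decomposition in (2.2) according to $Z_1$. This gives
$$
G_1(u)+G_0(u')=L(u-u'),
$$
so $G_1(u)=Lu+b$ and $G_0(u')=-Lu'-b$ for some constant $b$.

Let $Q$ be uniform on $\{x^{1,1},x^{-1,-1}\}$. Then $\|S\|_Q=0$, while
$$
\sum_\pi\|g_\pi\|_Q\ge\|G_1\|_Q+\|G_0\|_Q\ge2L.
$$
Thus $v_L(Q)\ge4L^2$, and (B.3) gives $V(\bar Q)\ge4(m+1)$.

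**Upper bounds in (ii) and (iii).** In (ii), $|\tilde\tau_t|\le2$, so (A.1) gives normalized risk at most $4(m+1)$. For (iii), use Proposition 3.3.

**Part (iv).** Put $\chi(P)=\mathrm E_P|\tau_1-\tau_0|$, a continuous function. The law $\bar Q$ above has $\chi(\bar Q)=0$. Theorem 3.1 with $\mathcal U=\{\chi<\delta\}$ gives $\liminf_TR_T(\delta)\ge4(m+1)$ for every $\delta>0$.

As in part (i), $\limsup_TR_T(\delta)\le\max_{\chi\le\delta}V$. By compactness and upper semicontinuity, this maximum decreases to $\max_{\chi=0}V$ as $\delta\downarrow0$.

Suppose $\chi(P)=0$, and let $L$ be a multiple of $d=m+1$. Use the design of (3.2) with the unbiased estimator $2d\sum_{j:1\le t_j\le L}\xi_jY_{t_j}$ of $S$. Given $U$, its variance is at most $4dL$ and its mean is $d\sum_{j:1\le t_j\le L}\tau_{t_j}$. Under $P_L$, all effects in the block agree to within $4/L$, so this mean is within $4$ of $S$. Hence $v_L(P_L)\le4dL+16$, and $V(P)\le4d$. ∎

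### B.5 Proof of Proposition 3.1

Take $L=T$ and run a nearly optimal block procedure for $P_T$ on the rounded outcomes. By (2.3) and (A.4), $B(P)\le V(P)$ for every $P$. Upper semicontinuity of $V$ then gives $\inf_{\mathcal U}\sup_{P'\in\mathcal U}B(P')\le V(P)$.

Conversely, fix an open $\mathcal U\ni P$ and $\delta>0$. Choose $L$ and a full-support $Q$ with $\bar Q\in\mathcal U$ and $v_L(Q)/L>V(P)-\delta$. For every large $T_0$, the proof of Lemma A.2 gives a finitely supported prior on $\mathcal X^{T_0}$ under which all procedures satisfy
$$
T_0\,\mathrm E(\hat\tau-\tau)^2\ge V(P)-2\delta.
$$
Let $P'$ be the law obtained by concatenating independent segments from this prior and shifting uniformly. Since $P_y\to\bar Q$ in probability under the prior, $P'\in\mathcal U$ for large $T_0$.

Reveal the shift to the oracle, which can only lower its risk. Given the seed and the data, the segments are independent, because the event that a given data set occurs is a product event. Their posterior variances therefore add. For each complete segment, the expected posterior variance of its sum of effects is at least $T_0\{V(P)-2\delta\}$. Hence $B(P')\ge V(P)-2\delta$. ∎

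### B.6 Proof of Proposition 3.2

Here $P_L=q^{\otimes L}$ for a law $q$ on rounded tables. Let $q_w$ and $\bar x(w)$ be the law and mean of entry $w$. The variances under $q$, denoted $\sigma_{w,L}^2$ and $\sigma_{\tau,L}^2$, converge to $\sigma_w^2$ and $\sigma_\tau^2$.

**Upper bound.** Let $\mu\in\mathcal M$ have positive entries. Assign treatments by the stationary Markov chain of order $m$ whose windows have law $\mu$. Estimate $\tau_t$ without bias by
$$
c^\top\bar x+c(W_t)\{Y_t-\bar x(W_t)\}/\mu(W_t).
$$
Under $q^{\otimes L}$, the errors are independent and centered given the treatments. Each has second moment $\sum_wc(w)^2\sigma_{w,L}^2/\mu(w)-\sigma_{\tau,L}^2$. Let $L\to\infty$. A general $\mu\in\mathcal M$ is handled by mixing it with a vanishing multiple of the uniform law.

**Lower bound.** By continuity, we may perturb $q$ to have full support while changing $v_L(q^{\otimes L})$ by at most one and keeping the same limiting variances. Take a block procedure within one of the infimum in (2.3). Let $\hat S$ be its estimator, and let $\mu_L(w)$ be the expected fraction of periods with window $w$. The two marginals of $\mu_L$ that appear in the definition of $\mathcal M$ differ by at most $1/L$ in total variation.

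For $\lambda\in\mathbb R^{\mathcal W}$ and a single table $x$, define
$$
k(x)=\frac{\prod_wq_w(x(w))}{q(x)}\sum_w\lambda_w\{x(w)-\bar x(w)\}.
$$
Then $\mathrm E_q\{k(x)\mid x(w)\}=\lambda_w\{x(w)-\bar x(w)\}$ for every $w$. Put $K=\sum_tk(x_t)$. Given the rule and the data, its mean is
$$
\hat K=\sum_t\lambda_{W_t}\{Y_t-\bar x(W_t)\}.
$$
This is a sum of martingale differences with variance $L\sum_w\mu_L(w)\lambda_w^2\sigma_{w,L}^2$. Unbiasedness gives
$$
\operatorname{Cov}(\hat S,\hat K)=\operatorname{Cov}(\hat S,K)=\operatorname{Cov}(S,K)=L\sum_wc(w)\lambda_w\sigma_{w,L}^2 .
$$

Now use $\operatorname{Var}\hat S\ge2\operatorname{Cov}(\hat S,\hat K)-\operatorname{Var}\hat K$ and $\mathrm E(\hat S-S)^2=\operatorname{Var}\hat S-L\sigma_{\tau,L}^2$. Along a subsequence, $\mu_L\to\mu\in\mathcal M$, and so
$$
V(P)+\sigma_\tau^2\ge\sum_w\sigma_w^2\{2c(w)\lambda_w-\mu(w)\lambda_w^2\}.
$$
The limit $\mu$ does not depend on $\lambda$. Taking the supremum over $\lambda$ completes the proof. ∎

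### B.7 Proof of Proposition 3.3

**Error decomposition.** Put $u_t=\{y_t(\mathbf 1)+y_t(\mathbf 0)\}/2$ and $e_t=\tau_t/2$, both extended by zero outside $\{1,\dots,T\}$. Then $Y_{t_j}=u_{t_j}+\xi_je_{t_j}$. For $t_j<t<t_{j+1}$, the window is constant when $\xi_j=\xi_{j+1}$, so
$$
(\xi_j+\xi_{j+1})Y_t=(\xi_j+\xi_{j+1})u_t+(1+\xi_j\xi_{j+1})e_t .
$$
Substitution into (3.2) gives
$$
\frac T2(\hat\tau^{\rm lin}-\tau)=\sum_j\xi_jA_1(t_j)+\sum_j\xi_j\xi_{j+1}A_2(t_j)-\sum_j\sum_{h\ge2}\xi_j\xi_{j+h}b_h(e_{t_j}+e_{t_{j+h}}),
$$
where
$$
A_1(t)=\sum_{|i|\le m}u_{t+i}-\sum_{h\ne0}b_hu_{t+hd},\qquad A_2(t)=\sum_{i=1}^me_{t+i}-b_1(e_t+e_{t+d}).
$$
The products of signs are centered and orthonormal. The estimator is therefore unbiased, and averaging over $U$ gives
$$
T^2\operatorname{Var}(\hat\tau^{\rm lin})\le\frac4d\Big\{\sum_{t\in\mathbb Z}A_1(t)^2+\sum_{t\in\mathbb Z}A_2(t)^2+4d^2\sum_{h\ge2}\beta_h^2\sum_te_t^2\Big\}. \tag{B.8}
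$$

**Transfer functions.** Write $\operatorname{sinc}x=(\sin x)/x$. Let $\varphi$ be the $2\pi$-periodic function equal to $2\operatorname{sinc}x-\gamma$ on $[-\pi,\pi]$. Its Fourier series is $\sum_{h\ne0}\beta_he^{ihx}$. Up to factors of modulus one, the filters $u\mapsto A_1$ and $e\mapsto A_2$ have transfer functions
$$
\Phi_1(\omega)=\sin(d\omega)\cot(\omega/2)-d\,\varphi(d\omega),
$$
$$
\Phi_2(\omega)=\sin(d\omega/2)\cot(\omega/2)-2d\beta_1\cos(d\omega/2).
$$

For $0<\omega<2\pi$ and $k\in\mathbb Z$, put $\omega_k=\omega+2\pi k$ and $\lambda_k=4\sin^2(\omega/2)/\omega_k^2$. The identity $\sum_k\omega_k^{-2}=1/\{4\sin^2(\omega/2)\}$ and its derivative give
$$
\sum_k\lambda_k=1,\qquad\sum_k2\lambda_k/\omega_k=\cot(\omega/2).
$$
Define $f_1(x)=2\operatorname{sinc}x-\varphi(x)$ and $f_2(x)=\operatorname{sinc}x-2\beta_1\cos x$. Then
$$
\Phi_1(\omega)=d\sum_k\lambda_kf_1(d\omega_k),\qquad\Phi_2(\omega)=d\sum_k\lambda_k(-1)^{kd}f_2(d\omega_k/2).
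$$
In particular, $|\Phi_i|\le d\sup|f_i|$ for $i=1,2$.

**First filter.** The function $f_1$ is even and equals $\gamma$ on $[-\pi,\pi]$. Let $x=x_0+2\pi k$, with $0<x_0\le\pi$ and $k\ne0$, and put $r=x_0/\pi$. Since $|x|\ge2\pi-x_0\ge x_0$,
$$
0\le\gamma-f_1(x)=2\sin x_0\Big(\frac1{x_0}-\frac1x\Big)\le\frac{2\operatorname{sinc}x_0}{1-r/2}\le\frac{2(1-r^2)}{1-r/2}\le2.2<2\gamma .
$$
Here we used the product formula for the sine and the inequality $r^2-0.55r+0.1>0$. By evenness and continuity, $|f_1|\le\gamma$ everywhere.

**Second filter.** Let $\operatorname{Si}$ be the sine integral, so that $\operatorname{Si}(\pi)=1.851937\ldots$ and $\operatorname{Si}(2\pi)=1.418151\ldots$. Then $\gamma=2\operatorname{Si}(\pi)/\pi$ and $\beta_1=\operatorname{Si}(2\pi)/\pi=0.45141\ldots$.

For $|x|\le\pi/2$, both $\operatorname{sinc}x$ and $2\beta_1\cos x$ lie in $[0,1]$, so $f_2(x)^2\le1$. For $|x|\ge\pi/2$, the Cauchy–Schwarz inequality gives $f_2(x)^2\le4/\pi^2+4\beta_1^2$. The latter bound exceeds one, so it holds for all $x$.

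Parseval's identity and integration by parts give
$$
\gamma^2+2\sum_{h\ge1}\beta_h^2=\frac4\pi\int_0^\pi\operatorname{sinc}^2x\,dx=4\beta_1 .
$$
Consequently,
$$
\sup f_2^2+4\sum_{h\ge2}\beta_h^2\le\frac4{\pi^2}+8\beta_1-2\gamma^2<1.24<\gamma^2 .
$$

**Final step.** Apply Parseval's identity to the two filters in (B.8). This gives
$$
T^2\operatorname{Var}(\hat\tau^{\rm lin})\le4d\gamma^2\sum_t(u_t^2+e_t^2).
$$
Since $u_t^2+e_t^2=\{y_t(\mathbf 1)^2+y_t(\mathbf 0)^2\}/2$, the proof is complete. ∎
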